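# A short proof of the Grabisch–Miranda theorem on vertices of the $k$-additive core

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-additive core of a game $v$ consists of the games that dominate $v$, agree with it on the grand coalition, and have no dividend on coalitions of more than $k$ players. Grabisch and Miranda showed that, for $(k+1)$-monotone $v$, suitable orders on the coalitions of at most $k$ players produce vertices of this polyhedron, as permutations do in Shapley's theorem. We give a short proof resting on one observation: choosing the greatest subset for such an order is a substitutable choice rule. The proof applies to a wider class of orders. We also examine the Ichiishi-type converse stated by these authors. It holds for $k\le 2$ and is false for every $k\ge3$, and we give two corrected versions.

## 1. Introduction

Let $v$ be a game on a finite set $N$ of players. Its *core* is the set of additive games that dominate $v$ and take the value $v(N)$ on $N$. If $v$ is convex, every permutation of the players yields a vertex of the core. This is a theorem of Shapley [14], known in combinatorial optimization through Edmonds' greedy algorithm [5]. Ichiishi [9] proved that, conversely, $v$ is convex as soon as all the games so obtained dominate it.

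Since the core may be empty, Grabisch and Miranda [8] enlarged it by admitting $k$-additive games [6]. The imputations induced by the resulting *$k$-additive core* are studied in [7], and the vertices of its monotone variant in [11]. In [8], permutations are replaced by *compatible* total orders $\prec$ on the coalitions of at most $k$ players, each of which defines a game $v_\prec$. The main result there (Theorems 2 and 3, in the numbering of the arXiv version) says that for $(k+1)$-monotone $v$, the game $v_\prec$ dominates $v$ and is a vertex of the appropriate core. The only proof we know is the original one. It goes through eight propositions and four corollaries, with two long case analyses of the so-called achievable families.

We replace this development by one exchange argument (Proposition 2) and a direct consequence of it (Proposition 3). Apart from the classical description of higher monotonicity by the Möbius transform, the proof is self-contained.

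Theorem 2 of [8] also asserts a converse: dominance for all compatible orders should imply $(k+1)$-monotonicity. This part cannot be proved as stated, since it fails for every $k\ge3$. We prove it for $k\le2$, determine exactly what the hypothesis implies in general, and show that the equivalence holds for all $k$ once the class of orders is widened.

The point of view comes from choice theory. Proposition 2 is a variant of the fact that responsive preferences are substitutable [13]. Proposition 3 is a standard argument on path-independent choice functions [1, 12], which underlies their correspondence with convex geometries [3, 10]. Moving each dividend to a chosen part of its coalition is a set-valued form of the selectors of [4]. From [8] we keep the achievable families and their top elements, the interval-by-interval comparison of $v_\prec$ with $v$, the idea of a triangular system, and the test coalition used for the converse. What we add is the link between compatibility and substitutability, the use of $\prec$ itself to triangularize, and the corrected converse.

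Section 2 fixes notation, and Section 3 treats orders and their choice functions. Section 4 proves the main theorem, and then turns to the converse and to the case $k=n-1$.

## 2. Preliminaries

Let $N=\{1,\dots,n\}$ and $1\le k\le n$. We write $\mathcal P^k_*(N)$ for the family of nonempty subsets of $N$ with at most $k$ elements, and we drop braces from small sets, as in $i$ or $123$.

A *game* is a map $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. Inequalities between games are pointwise. For $C\neq\emptyset$, the game $u_C$ equals $1$ on the supersets of $C$ and $0$ elsewhere. Every game has a unique expansion
$$v=\sum_{C\ne\emptyset}m(C)\,u_C,\qquad m(C)=\sum_{S\subseteq C}(-1)^{|C\setminus S|}v(S).$$
The function $m$ is the *Möbius transform* of $v$, and its values are the *dividends*. For $K\subseteq L$ we put
$$[K,L]=\{C\mid K\subseteq C\subseteq L\},\qquad m[K,L]=\sum_{C\in[K,L]}m(C).$$

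For $r\ge2$, the game $v$ is *$r$-monotone* if
$$v\Big(\bigcup_{i=1}^rA_i\Big)\ge\sum_{\emptyset\ne I\subseteq\{1,\dots,r\}}(-1)^{|I|+1}\,v\Big(\bigcap_{i\in I}A_i\Big)\qquad\text{for all }A_1,\dots,A_r\subseteq N.$$
It is *convex* if it is $2$-monotone, and *infinitely monotone* if it is $r$-monotone for all $r\ge 2$. Consider the following condition, which is vacuous for $r>n$:
$$m[K,L]\ge0\quad\text{whenever }K\subseteq L\subseteq N\text{ and }|K|=r.\tag{$M_r$}$$

**Proposition 1** (Chateauneuf and Jaffray [2]). *A game is $r$-monotone if and only if it satisfies $(M_2),\dots,(M_r)$. It is infinitely monotone if and only if $m(C)\ge0$ whenever $|C|\ge2$.*

The *$k$-additive core* $\mathcal C^k(v)$ is the set of games $\phi\ge v$ with $\phi(N)=v(N)$ whose Möbius transform vanishes outside $\mathcal P^k_*(N)$. Its infinitely monotone members form $\mathcal C^k_\infty(v)$. Both sets are polyhedra. A point $\phi$ of a polyhedron is a *vertex* if there is no $w\ne0$ such that $\phi+w$ and $\phi-w$ both belong to the polyhedron.

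## 3. Orders on $\mathcal P^k_*(N)$ and their choice functions

Let $\prec$ be a strict total order on $\mathcal P^k_*(N)$. Following [8], it is called:

- *compatible* if $P\prec Q\iff P\cup R\prec Q\cup R$ whenever these four sets belong to $\mathcal P^k_*(N)$ and $R$ is disjoint from $P\cup Q$ (we speak of *adding* or *cancelling* $R$);
- *$\subseteq$-compatible* if $P\subsetneq Q$ implies $P\prec Q$;
- *strongly compatible* if it has both properties.

For nonempty $C\subseteq N$, let $\beta(C)$ be the $\prec$-greatest member of $\mathcal P^k_*(N)$ contained in $C$. For any order,
$$\beta(C)\subseteq D\subseteq C\ \Longrightarrow\ \beta(D)=\beta(C).\tag{1}$$
The *achievable families* of [8] are the fibres $\mathcal A(B)=\{C\ne\emptyset\mid\beta(C)=B\}$. Let $\mathcal B$ be the range of $\beta$. It contains all singletons, and it is the whole of $\mathcal P^k_*(N)$ when $\prec$ is $\subseteq$-compatible.

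We call $\prec$ *substitutable* if a chosen player stays chosen when other players leave:
$$i\in D\subseteq C\ \text{ and }\ i\in\beta(C)\ \Longrightarrow\ i\in\beta(D).$$

**Proposition 2.** *Every compatible order is substitutable.*

**Proof.** Let $i\in D\subseteq C$, $X=\beta(C)$ and $Y=\beta(D)$. Suppose that $i\in X\setminus Y$.

If some $j\in Y$ lies outside $X$, then $(X\setminus i)\cup j\prec X$ by the choice of $X$. Cancelling $X\setminus i$ gives $j\prec i$, and adding $Y\setminus j$ gives $Y\prec(Y\setminus j)\cup i$. The last set lies in $D$, against the choice of $Y$.

Otherwise $Y\cup i\subseteq X$, so $|Y\cup i|\le k$, and $Y\cup i\prec Y$ by the choice of $Y$. Adding $X\setminus(Y\cup i)$ gives $X\prec X\setminus i$, against the choice of $X$. ∎

**Proposition 3.** *Let $\prec$ be substitutable, let $B\in\mathcal B$, and let $\check B$ be an inclusion-maximal member of $\mathcal A(B)$. Then for every nonempty $C$,*
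$$\beta(C)\subseteq\check B\iff C\subseteq\check B.\tag{2}$$
*Consequently $\mathcal A(B)=[B,\check B]$.*

**Proof.** Suppose $\beta(C)\subseteq\check B$, and put $E=\check B\cup C$. An element of $\beta(E)$ outside $\check B$ would lie in $C$, hence in $\beta(C)\subseteq\check B$, which is absurd. So $\beta(E)\subseteq\check B\subseteq E$, and (1) gives $\beta(E)=B$. By maximality $E=\check B$, that is, $C\subseteq\check B$. The other implication in (2) is trivial.

Now $\mathcal A(B)\subseteq[B,\check B]$ by (2), and the reverse inclusion follows from (1). ∎

For $k=1$, an order is a permutation, $\beta(C)$ is the last player of $C$, and the sets $\check B$ are the initial segments of the permutation.

## 4. Vertices of $\mathcal C^k(v)$ induced by orders

Let $v$ be a game with Möbius transform $m$. The game $v_\prec$ of [8] is obtained by moving the dividend of each coalition $C$ to $\beta(C)$:
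$$v_\prec=\sum_{C\ne\emptyset}m(C)\,u_{\beta(C)},\qquad\text{that is,}\qquad v_\prec(A)=\sum_{C:\ \beta(C)\subseteq A}m(C).\tag{3}$$
Clearly $v_\prec(N)=v(N)$. The Möbius transform $m_\prec$ of $v_\prec$ vanishes outside $\mathcal B$, and $m_\prec(B)$ is the sum of $m$ over $\mathcal A(B)$ for $B\in\mathcal B$.

### 4.1. The main theorem

**Theorem 1.** *Let $v$ be $(k+1)$-monotone, and let $\prec$ be compatible, or merely substitutable. Then:*

*(i) $v_\prec\ge v$;*

*(ii) $v_\prec$ is a vertex of $\mathcal C^k_\infty(v)$;*

*(iii) if $\prec$ is also $\subseteq$-compatible, in particular if it is strongly compatible, then $v_\prec$ is a vertex of $\mathcal C^k(v)$.*

**Proof.** By Proposition 3, the intervals $[B,\check B]$ with $B\in\mathcal B$ partition the nonempty subsets of $N$, and $m_\prec(B)=m[B,\check B]$.

*Membership.* For $B\in\mathcal B$, the quantity $m[B,T]$ is nondecreasing in $T\supseteq B$. Indeed, adding a player $i$ to $T$ increases it by $m[B\cup i,T\cup i]$, which is nonnegative by Proposition 1 since $2\le|B\cup i|\le k+1$. Hence
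$$v(A)=\sum_{B\in\mathcal B,\ B\subseteq A}m[B,\check B\cap A]\ \le\sum_{B\in\mathcal B,\ B\subseteq A}m[B,\check B]=v_\prec(A),$$
which proves (i). Proposition 1 also gives $m_\prec(B)\ge0$ for $|B|\ge2$, so $v_\prec\in\mathcal C^k_\infty(v)\subseteq\mathcal C^k(v)$.

*Extremality.* Suppose that $w\ne0$ and that both games $v_\prec\pm w$ lie in $\mathcal C^k_\infty(v)$ in case (ii), or in $\mathcal C^k(v)$ in case (iii). The Möbius transform $\mu$ of $w$ vanishes outside $\mathcal P^k_*(N)$. Let $B$ be the $\prec$-least set with $\mu(B)\ne0$.

If $B\in\mathcal B$, every other member of $\mathcal P^k_*(N)$ contained in $\check B$ precedes $B$, so $w(\check B)=\mu(B)\ne0$. But $v_\prec(\check B)=v(\check B)$ by (2) and (3). Thus one of $v_\prec\pm w$ fails to dominate $v$, a contradiction.

If $B\notin\mathcal B$, then we are in case (ii), $|B|\ge2$ and $m_\prec(B)=0$. Thus one of $v_\prec\pm w$ has a negative dividend at $B$ and is not infinitely monotone, again a contradiction. ∎

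This proves Theorem 3 of [8] and the direct implication of its Theorem 2.

### 4.2. The converse

Theorem 2 of [8] further asserts that $v$ is $(k+1)$-monotone whenever $v_\prec\ge v$ for all compatible orders. The next example refutes this for $3\le k\le n$.

**Example.** Let $v=u_{12}+u_{13}+u_{23}-u_{123}$, so that $v(A)=\max(|A\cap123|-1,\,0)$. Since $m(123)=-1$, this game is not even $3$-monotone. Let $\prec$ be compatible. By symmetry we may assume $1\prec2\prec3$, whence $12\prec13\prec23$.

- If $23\prec123$, cancelling $2$ gives $3\prec13$. Hence $\beta(123)=123$. By Proposition 2, $\beta$ fixes every nonempty subset of $123$, and $v_\prec=v$.
- If $123\prec23$, cancellation gives $12\prec2$ and $13\prec3$. Hence $\beta(12)=2$, $\beta(13)=3$ and $\beta(123)=\beta(23)$, so $v_\prec=u_2+u_3\ge v$.

**Remark.** The order constructed in [8] to prove the converse is not always compatible. The instance displayed there, with $n=5$ and $k=3$, has $12\prec4$ but $34\prec123$.

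The correct statements are as follows.

**Theorem 2.** *Let $v$ be a game.*

*(i) $v_\prec\ge v$ for all substitutable orders if and only if $v$ is $(k+1)$-monotone.*

*(ii) $v_\prec\ge v$ for all compatible orders if and only if $v$ satisfies $(M_2)$ and $(M_{k+1})$. For $k\le2$, this means that $v$ is $(k+1)$-monotone.*

**Proof.** *Necessity.* For $1\le r\le k$, let $\beta_r(C)$ consist of the $r$ largest elements of $C$, or all of $C$ if $|C|\le r$. This is the choice function of an order: put the sets of more than $r$ elements first, and then the others by increasing $\sum_{j\in C}2^j$. This order is clearly substitutable, and for $r=k$ it is strongly compatible. The function $\beta_1$ also comes from a compatible order, namely the order by decreasing $\sum_{j\in C}2^{-j}$.

So it suffices to deduce $(M_{r+1})$ from dominance for $\beta=\beta_r$ under every numbering of the players. Given $K\subseteq L$ with $|K|=r+1$, number the players so that $L=\{1,\dots,l\}$ and $K=\{i,\dots,l\}$. Put $A=L\setminus i$. A set $C\not\subseteq A$ satisfies $\beta_r(C)\subseteq A$ exactly when it lies in $L$ and contains $i$ together with $r$ larger elements, that is, when $C\in[K,L]$. By (3),
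$$m[K,L]=v_\prec(A)-v(A)\ge0.$$

*Sufficiency.* Theorem 1 covers (i), and also (ii) for $k\le2$. So let $k\ge3$, let $\prec$ be compatible, and number the players so that $1\prec\dots\prec n$. Then $\beta(C)$ is a final segment of $C$, because replacing a player by a larger one gives a greater set.

Fix a player $i$. The relation $X\prec X\cup i$ holds either for all or for none of the sets $X\subseteq N\setminus i$ with $1\le|X|<k$. Indeed, by compatibility it holds for $X$ if and only if it holds for any given singleton in $X$, and any two singletons lie in a pair, whose size is less than $k$. Put $r_i=k$ if the relation holds and $r_i=1$ otherwise.

If $r_i=k$, then for $C\ni i$ the set $\beta(C)$ can omit $i$ only if it has $k$ elements. If $r_i=1$, it can contain $i$ only if it equals $\{i\}$. Since $\beta(C)$ is a final segment with between $1$ and $k$ elements, in both cases we obtain, for $i\in C$,
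$$i\notin\beta(C)\iff C\text{ has at least }r_i\text{ elements larger than }i.\tag{4}$$

By (3), $v_\prec(A)-v(A)$ is the sum of $m(C)$ over the sets $C\not\subseteq A$ with $\beta(C)\subseteq A$. For $C\not\subseteq A$, put $i=\max(C\setminus A)$. Then $\beta(C)\subseteq A$ is equivalent to $i\notin\beta(C)$. In that case let $J$ consist of the $r_i$ largest elements of $C$. By (4), they all exceed $i$, and so lie in $A$. Again by (4), the sets $C$ that give the same pair $(i,J)$ form the interval
$$\big[\,J\cup i,\ \ J\cup\{1,\dots,i\}\cup\{a\in A\mid a<\min J\}\,\big].$$
Its bottom has $2$ or $k+1$ elements, so its contribution is nonnegative by $(M_2)$ or $(M_{k+1})$. ∎

### 4.3. The case $k=n-1$

For $k=n-1\ge1$, all the vertices are determined in [8, Theorem 4], for an arbitrary game. That result also has a short proof. Let $\delta_S$ be the game equal to $1$ at $S$ and $0$ elsewhere.

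**Theorem 3.** *If $m(N)=0$, then $v$ is the only vertex of $\mathcal C^{n-1}(v)$. Otherwise the vertices are the games $v+|m(N)|\,\delta_S$ with $\emptyset\ne S\subsetneq N$ and $(-1)^{|N\setminus S|}m(N)<0$.*

**Proof.** The game $v+x$ belongs to $\mathcal C^{n-1}(v)$ if and only if $x\ge0$, $x(N)=0$ and
$$\sum_{\emptyset\ne S\subsetneq N}(-1)^{|N\setminus S|}x(S)=-m(N).$$
This is an orthant cut by one equation with nonzero coefficients. Its vertices are therefore its points with at most one nonzero coordinate. ∎

The formulas of [8] follow, since $\delta_S$ has dividend $(-1)^{|K\setminus S|}$ at each $K\supseteq S$ and $0$ elsewhere. A strongly compatible order gives $v_\prec=v+m(N)\,\delta_{\beta(N)}$ with $|\beta(N)|=n-1$. Such orders thus account for $n$ vertices when $m(N)>0$, and for none when $m(N)<0$.
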